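# Lu's uniformization theorem on arbitrary complex manifolds, and a Carathéodory theorem for the representative map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize all complex manifolds whose Bergman metric has constant nonpositive holomorphic sectional curvature, with no assumption of completeness, Steinness, boundedness or point separation. For bounded domains satisfying a distortion bound that is vacuous in dimension one, we give a necessary and sufficient condition for the uniformizing map to extend to a homeomorphism of the closures. These two results strengthen both conclusions of the main theorem of Dong and Wong. We also prove that a bounded domain with locally homogeneous Bergman metric is biholomorphic to a bounded homogeneous domain less a negligible set.

## 1. Known results and new results

Manifolds are connected and have dimension $n\ge1$. The unit ball is $\mathbb B\subset\mathbb C^n$. For a holomorphic $n$-form $u$, let $|u|^2$ be the associated measure, normalized by $|dz_1\wedge\dots\wedge dz_n|^2=dV$. Let $A^2(M)$ be the space of square-integrable holomorphic $n$-forms; on domains in $\mathbb C^n$ we identify these with functions. For an orthonormal basis $(u_j)$, put $K_M=\sum|u_j|^2$. The Bergman form is $\omega_M=i\partial\bar\partial\log K_M$, defined where $K_M\neq0$. Curvature is normalized so that $\omega_{\mathbb B}$ has holomorphic sectional curvature $-2/(n+1)$.

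Following [ETX1], a closed set $E\subset X$ is *negligible* if it has measure zero, $X\setminus E$ is connected, and restriction $A^2(X)\to A^2(X\setminus E)$ is onto. Proper analytic subsets are negligible.

### Previous work

Lu [Lu] proved that a bounded domain with complete Bergman metric of constant holomorphic sectional curvature is biholomorphic to $\mathbb B$.

Dong and Wong [DW, Theorem 1.5] consider a bounded pseudoconvex domain $\Omega$, with Bergman kernel $K$, whose Bergman metric has constant negative holomorphic sectional curvature. They assume:

* **(B)** For some nonempty open $U\subset\Omega$, one has $|\partial_{z_j}K(z,t)|\le C|K(z,t)|$ for all $j$, $z\in\Omega$ and $t\in U$.
* **(C)** If $q\in\partial\Omega$ and $\limsup_{z\to q}K(z,z)=\infty$, then for each $\varepsilon>0$, any two points of $\Omega$ close enough to $q$ are joined in $\Omega$ by a piecewise $C^1$ path of length less than $\varepsilon$.

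They conclude that the Bergman representative map at each $p\in U$ is a biholomorphism onto a ball less a closed pluripolar set, and that it extends to a homeomorphism of the closures.

The first conclusion has since been improved considerably.

* Huang and Li [HL1, HL2] proved that a **Stein** manifold with Bergman metric of constant nonpositive holomorphic sectional curvature is a ball less a pluripolar set. The flat case in [HL1] is joint with Treuer.
* Ebenfelt, Treuer and Xiao [ETX1, ETX2] obtained a ball less a negligible set for negative curvature on bounded domains, and more generally on manifolds whose **Bergman space separates points**.
* Extending work of Mok [Mo], the papers [ETX2, Yu] treat other models with **complete** Bergman metric. In particular, [ETX2] covers bounded domains locally homothetic to a bounded homogeneous domain with its Bergman metric. It also covers locally irreducible, locally symmetric Bergman metrics, and announces the reducible case. For the pseudoconvex locally symmetric case, see [LP].

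I know of no later improvement of the second conclusion. For positive constant curvature there is an abundance of examples [BGNX], and we do not consider that case.

### New results

The first theorem removes every global hypothesis.

**Theorem A.** *Let $M$ be any complex manifold. Suppose that on some nonempty open set, $\omega_M$ is a Kähler form of constant holomorphic sectional curvature $\tau\le0$. Then:*

1. *$\tau=-2/(n+1)$. In particular, no complex manifold has a flat Bergman metric.*
2. *There are a holomorphic map $F:M\to\mathbb B$ and an integer $N\ge1$ such that almost every point of $\mathbb B$ has exactly $N$ preimages and $A^2(M)=F^*A^2(\mathbb B)$.*
3. *If holomorphic functions separate the points of $M$, or if $n=1$, then $N=1$ and $F$ maps $\{K_M\ne0\}$ biholomorphically onto $\mathbb B\setminus E$, where $E$ is negligible.*

*Conversely, (2) implies $K_M=N^{-1}F^*K_{\mathbb B}$, and hence constant curvature on $\{K_M\neq0\}$. For $n\ge2$, every $N$ occurs for a manifold whose Bergman metric is defined everywhere.*

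Part (3) applies to every domain in $\mathbb C^n$, including those that are neither bounded nor pseudoconvex.

For the boundary theorem, let $\Omega$ be a bounded domain with Bergman metric $g$ of constant negative holomorphic sectional curvature, and fix $p\in\Omega$. The representative map and the diastasis are
$$T_\alpha(z)=\sum_j g^{\bar j\alpha}(p)\,\frac{\partial}{\partial\bar t_j}\Big|_{t=p}\log\frac{K(z,t)}{K(t,t)},\qquad \Phi_p(z)=\log\frac{K(z,z)K(p,p)}{|K(z,p)|^2}.$$
Choose $F$ in Theorem A with $F(p)=0$. The transformation law for $K$ gives
$$T=F'(p)^{-1}F,\qquad \Phi_p=-(n+1)\log(1-|F|^2),\qquad K(z,p)=K(p,p)\det T'(z).\tag{1}$$
Thus $T$ maps $\Omega$ onto $\mathcal B=F'(p)^{-1}\mathbb B$ less a negligible set. We replace (B) by the condition
$$|\det T'|\;\|(T')^{-1}\|^n\le C\,e^{a\Phi_p/(n+1)}\quad\text{on }\Omega,\qquad\text{for some }0\le a<\tfrac12.\tag{Q}$$
For $n=1$ the left side equals $1$, so (Q) always holds.

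A domain $G$ is *locally connected at* $q\in\partial G$ if, for each $\varepsilon>0$, any two points of $G$ close enough to $q$ are joined by a path in $G\cap B(q,\varepsilon)$. No bound on length is required.

**Theorem B.** *Let $\Omega$ be as above, not necessarily pseudoconvex, and assume (Q).*

1. *$T^{-1}$ extends to a biholomorphism $S$ from $\mathcal B$ onto a bounded domain $\tilde\Omega\supset\Omega$. The set $\tilde\Omega\setminus\Omega$ is negligible, and it is pluripolar if $\Omega$ is pseudoconvex. Moreover,*
$$\partial\tilde\Omega=\{q\in\partial\Omega:\ \limsup_{z\to q}K(z,z)=\infty\}.$$
2. *If $n\ge2$, then $S$ extends to $\overline{\mathcal B}$ and is Hölder continuous with exponent $(n-1-2a)/(2n)$.*
3. *$T$ extends to a homeomorphism $\overline\Omega\to\overline{\mathcal B}$ if and only if $\tilde\Omega$ is locally connected at each boundary point.*

*Furthermore, even without pseudoconvexity, (B) and (C) imply both (Q), with $a=0$ for every $p\in U$, and the condition in (3).*

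So Theorem B contains [DW, Theorem 1.5], and §4 shows that it is strictly more general in every dimension. For simply connected planar domains it reduces to Carathéodory's theorem, with no extra hypothesis.

The last theorem replaces constant curvature by a much weaker condition. Call $\omega_\Omega$ *locally homogeneous* if, for any two points $p,q$ of some nonempty open subset of $\Omega$, a germ of holomorphic isometry sends $p$ to $q$.

**Theorem C.** *Every bounded domain $\Omega\subset\mathbb C^n$ is the complement of a negligible set in a complex manifold $\hat\Omega$, and the manifolds $\hat\Omega$ have the following properties.*

1. *Every germ of holomorphic isometry $(\Omega_1,\omega_{\Omega_1})\to(\Omega_2,\omega_{\Omega_2})$ between bounded domains in $\mathbb C^n$ extends to a biholomorphism $\hat\Omega_1\to\hat\Omega_2$.*
2. *$\omega_\Omega$ is locally homogeneous if and only if $\hat\Omega$ is biholomorphic to a bounded homogeneous domain. It is locally symmetric if and only if $\hat\Omega$ is biholomorphic to a bounded symmetric domain.*

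If $\omega_{\Omega_2}$ is complete, then $\hat\Omega_2=\Omega_2$ and part (1) is [ETX2, Theorem 5]. Here neither metric need be complete. In part (2) no model is given in advance. This matters because a homogeneous Kähler metric need not be a multiple of a Bergman metric. We do not settle the question in [ETX2] of whether a local homothety between Bergman metrics of general bounded domains must be an isometry.

## 2. Three lemmas

The first lemma is a form of Calabi's rigidity theorem [Ca].

**Lemma 1.** *Let $H_1,H_2$ be reproducing kernel Hilbert spaces of holomorphic functions on a ball, with kernels $k_1,k_2$ positive on the diagonal. If $\partial\bar\partial\log k_1(z,z)=\partial\bar\partial\log k_2(z,z)$, then multiplication by some zero-free holomorphic function $h$ is a unitary map of $H_2$ onto $H_1$.*

*Proof.* The pluriharmonic function $\log(k_1/k_2)(z,z)$ has the form $\log|h|^2$. Polarization gives $k_1(z,t)=h(z)\overline{h(t)}k_2(z,t)$, and a reproducing kernel determines its Hilbert space. ∎

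**Lemma 2.** *Let $s\not\equiv0$ be a holomorphic section of a line bundle and $f$ a meromorphic function. If $f^ks$ is holomorphic for every $k\ge1$, then $f$ is holomorphic.*

*Proof.* Along a polar hypersurface of $f$, the order of $f^ks$ would be negative for large $k$. ∎

The weight in the next lemma has the wrong sign for Hörmander's theorem. We use the twisting argument of Berndtsson and Charpentier [BC]; compare [Ch].

**Lemma 3.** *Let $Y$ be Stein, let $\pi:Y\to\mathbb B$ be a local biholomorphism, and let $0<\beta<1$. Given $y_0\in Y$, there is $u\in\mathcal O(Y)$ that equals $1$ at $y_0$, vanishes at all other points of $\pi^{-1}(\pi(y_0))$, and satisfies*
$$\int_Y|u|^2(1-|\pi|^2)^{-\beta}\,\pi^*dV<\infty.$$

*Proof.* All integrals are with respect to $\pi^*dV$. Put
$$\eta=-\log(1-|\pi|^2),\qquad \varphi=2n\log|\pi-\pi(y_0)|.$$
Then $\eta$ is strictly plurisubharmonic and $\varphi$ is plurisubharmonic and bounded above. Measure $(0,1)$-forms in the metric $i\partial\bar\partial\eta$. Since $i\partial\bar\partial\eta\ge i\partial\eta\wedge\bar\partial\eta$, we have $|\bar\partial\eta|\le1$.

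Choose a compactly supported cutoff $\chi$ that equals $1$ near $y_0$ and whose support contains no other point of the fibre. Then $v=\bar\partial\chi$ has compact support away from the poles of $\varphi$.

Exhaust $Y$ by relatively compact Stein open sets $Y_j$. By Hörmander's theorem, $\bar\partial s=v$ has a solution in $L^2(Y_j,e^{-\varphi})$. Let $s_j$ be the solution of least norm. Since $\eta$ is bounded on $Y_j$, the function $s_je^{\beta\eta}$ is orthogonal to the holomorphic functions in $L^2(Y_j,e^{-\varphi-\beta\eta})$. It is therefore the minimal solution of its own $\bar\partial$-equation in that space. The Hörmander–Demailly estimate [De] gives
$$\int_{Y_j}|s_j|^2e^{\beta\eta-\varphi}\le\frac1\beta\int_{Y_j}|v+\beta s_j\bar\partial\eta|^2e^{\beta\eta-\varphi}.$$
In the norm with weight $e^{\beta\eta-\varphi}$, this yields
$$\|s_j\|\le\beta^{-1/2}\|v\|+\beta^{1/2}\|s_j\|.$$
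As $\beta<1$, these norms are bounded in $j$. A weak limit $s$ solves $\bar\partial s=v$ on $Y$ and satisfies $\int_Y|s|^2e^{\beta\eta-\varphi}<\infty$.

Near each point of the fibre, $s$ is holomorphic and $e^{-\varphi}$ is not integrable, so $s$ vanishes at that point. Since $\varphi$ is bounded above, $u=\chi-s$ has all the required properties. ∎

## 3. Proof of Theorem A

Steps 1 and 2 adapt the use of Calabi rigidity and moment problems in [HL1, ETX1]. The main new point is Step 3, which handles a map that may have infinitely many sheets.

**Step 1: a global map.** A Kähler metric of constant holomorphic sectional curvature $\tau\le 0$ is locally holomorphically isometric to $i\partial\bar\partial\log k(w,w)$, where
$$k(w,t)=\begin{cases}e^{\langle w,t\rangle}\ \text{ on }\mathbb C^n,&\tau=0,\\ (1-\langle w,t\rangle)^{-\nu}\ \text{ on }\mathbb B,&\tau=-2/\nu<0.\end{cases}$$
Let $H$ be the Hilbert space with kernel $k$. The monomials form an orthogonal basis of $H$. Their squared norms $\|w^\alpha\|^2$ are $\alpha!$ and $\alpha!/(\nu)_{|\alpha|}$ respectively, where $(\nu)_m=\nu(\nu+1)\cdots(\nu+m-1)$.

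Let $f$ be such a local isometry, defined on a small coordinate ball $U\subset M$. By Lemma 1 and the identity theorem, there is a unitary map $W:H\to A^2(M)$ with $Wg=(g\circ f)h$ on $U$, where $h=W1$.

The meromorphic functions $F_j=W(w_j)/h$ satisfy $F^\alpha h=W(w^\alpha)$ on $M$. By Lemma 2, $F:M\to\mathbb C^n$ is holomorphic. Put
$$J_F=dF_1\wedge\dots\wedge dF_n,\qquad M_0=\{J_F\neq0\},\qquad \psi=h/J_F\in\mathcal O(M_0).$$
The complement of $M_0$ is a proper analytic set. Hence $M_0$ is connected and $A^2(M_0)=A^2(M)$.

**Step 2: the push-forward measure.** The measure $\mu=F_*|h|^2$ has moments
$$\int w^\alpha\bar w^{\alpha'}d\mu=\langle w^\alpha,w^{\alpha'}\rangle_H.$$
If $\tau=0$, these are the moments of a Gaussian, which is determined by its moments. So $\mu=\rho\,dV$ with $\rho=c\,e^{-|w|^2}$ and $c>0$.

If $\tau<0$, the multinomial theorem gives
$$\int|w|^{2m}d\mu=\frac{(n)_m}{(\nu)_m}.\tag{2}$$
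This grows at most polynomially, so $\mu$ is supported in $\overline{\mathbb B}$. Every nonempty open set has positive $|h|^2$-measure, so $|F|\le1$. By the maximum principle, $|F|<1$. Hence (2) tends to $0$, which forces $\nu>n$.

Thus $H$ is the weighted Bergman space of $\mathbb B$ with weight $\rho=c(1-|w|^2)^{\nu-n-1}$. The measures $\mu$ and $\rho\,dV|_{\mathbb B}$ have the same moments, so they are equal by the Stone–Weierstrass theorem.

In both cases the identity theorem now gives
$$A^2(M_0)=\{(g\circ F)h:\ g\in H\}.\tag{3}$$
The change of variables formula gives
$$\sum_{x\in M_0,\ F(x)=w}|\psi(x)|^2=\rho(w)\tag{4}$$
for almost every $w$ in $\mathbb C^n$ or $\mathbb B$, respectively.

**Step 3: $\psi$ is constant on the fibres of $F|_{M_0}$.** If $\tau=0$, then (4) and continuity show that $\psi$ is bounded. So $\psi h\in A^2(M_0)$, and the claim follows from (3).

If $\tau<0$, we prove more:
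$$\text{every holomorphic function on }M_0\text{ is constant on the fibres of }F|_{M_0}.\tag{5}$$
The pair $(M_0,F)$ is a Riemann domain over $\mathbb C^n$. By the theorems of Thullen and Oka [JP, Chapters 1–2], it has a Stein envelope of holomorphy $(Y,\pi)$. This comes with a local biholomorphism $\sigma:M_0\to Y$, not necessarily injective, such that $\pi\circ\sigma=F$. Every function in $\mathcal O(M_0)$ is the pull-back of a function in $\mathcal O(Y)$ with the same range. Applying this to $\langle F,\zeta\rangle$ for unit vectors $\zeta$ shows that $\pi(Y)\subset\mathbb B$.

To prove (5), it suffices to show that $F(x)=F(x')$ implies $\sigma(x)=\sigma(x')$. Suppose not. Since $\nu-n-1>-1$, we have $\rho\le c(1-|w|^2)^{-\beta}$ for some $0<\beta<1$. Lemma 3 gives $u\in\mathcal O(Y)$ with
$$u(\sigma(x))\neq u(\sigma(x')),\qquad \int_Y|u|^2(\rho\circ\pi)\,\pi^*dV<\infty.$$
By (4),
$$\begin{aligned}\int_{M_0}|u\circ\sigma|^2|h|^2&=\int_{\mathbb B}\ \sum_{\xi\in M_0,\ F(\xi)=w}|u(\sigma(\xi))|^2|\psi(\xi)|^2\,dV(w)\\&\le\int_{\mathbb B}\Big(\sum_{\pi(y)=w}|u(y)|^2\Big)\rho(w)\,dV(w)<\infty.\end{aligned}$$
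This estimate needs no bound on the multiplicity of $\sigma$. By (3), $u\circ\sigma=g\circ F$ for some $g\in H$. This contradicts the choice of $u$ and proves (5).

**Step 4: counting sheets.** By Step 3, $\psi=\psi_0\circ F$ with $\psi_0$ holomorphic on the connected open set $D=F(M_0)$. By (4), $D$ has full measure and
$$m(w)|\psi_0(w)|^2=\rho(w)\quad\text{almost everywhere},$$
where $m(w)$ is the number of preimages of $w$ in $M_0$. Since $0<\rho<\infty$, this number is almost everywhere a positive integer. So it equals some fixed $N$ on a set of positive measure.

By real analyticity, $N|\psi_0|^2=\rho$ on all of $D$. Therefore $m=N$ almost everywhere, and $\log\rho$ is pluriharmonic on $D$. This excludes the Gaussian and forces $\nu=n+1$, proving part (1).

Now $\rho$ is constant, hence so is $\psi_0$, and (3) says that $A^2(M)=F^*A^2(\mathbb B)$. By Sard's theorem $F(M\setminus M_0)$ has measure zero. This proves part (2).

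Whenever part (2) holds, $N^{-1/2}F^*$ is unitary, so $K_M=N^{-1}F^*K_{\mathbb B}$. This gives the converse and shows that $M_0=\{K_M\ne0\}$.

Under either hypothesis of part (3), holomorphic functions separate the points of $M_0$. For $n=1$, this is because $M_0$ is a noncompact Riemann surface. By (5), $F:M_0\to D$ is biholomorphic, so $N=1$. Since $A^2(M_0)=F^*A^2(\mathbb B)$, the set $\mathbb B\setminus D$ is negligible.

**Step 5: every $N$ occurs.** Let $n\ge2$ and
$$\Delta=\{\operatorname{Im}w_n=0,\ |w|<\tfrac12\},\qquad \Sigma=\overline\Delta\setminus\Delta.$$
Take $N$ copies of $\mathbb B\setminus\overline\Delta$. Glue the upper side of $\Delta$ in copy $j$ to its lower side in copy $j+1$, modulo $N$. This gives a connected $N$-sheeted covering $F:M\to\mathbb B\setminus\Sigma$.

By Hartogs' theorem, the restriction of a holomorphic function on $M$ to each copy extends to $\mathbb B$. Consecutive extensions agree on the real hypersurface $\Delta$, so all the extensions coincide. Thus $\mathcal O(M)=F^*\mathcal O(\mathbb B)$, and $A^2(M)=F^*A^2(\mathbb B)$. The Bergman metric is $F^*\omega_{\mathbb B}$ everywhere. ∎

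For $N\ge2$ these manifolds are not biholomorphic to any domain in $\mathbb C^n$. So the separation hypothesis in part (3) cannot be dropped.

## 4. Proof of Theorem B

We use the following theorem of Pflug and Zwonek [PZ].

> **(PZ)** If $G$ is a bounded pseudoconvex domain and $K_G(z,z)$ is bounded near $q\in\partial G$, then $V\setminus G$ is pluripolar for some ball $V$ about $q$.

By (1), we may replace $T$ by $F$ and $\mathcal B$ by $\mathbb B$. This only changes the constant in (Q). The components of $F^{-1}:\mathbb B\setminus E\to\Omega$ are bounded and $E$ is negligible. So $F^{-1}$ extends to a holomorphic map $S:\mathbb B\to\overline\Omega$.

Put $J=\det S'$ and $\delta=1-|w|^2$. By continuity, (Q) becomes
$$\|S'\|^n\le C\delta^{-a}|J|\quad\text{on }\mathbb B.\tag{6}$$

**Part (1).** We first show that $S$ is open. This is clear for $n=1$. Let $n\ge2$ and suppose that $J$ has a zero. Near a regular point of its zero set, choose coordinates $(t,y)$ in which that set is $\{t=0\}$. By (6), $S'=0$ there. Hence $S=b+t^kv$, with $b$ constant, $k\geq 1$ and $v(0,\cdot)\not\equiv0$.

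Near a point of $\{t=0\}$ where $v\ne0$, we have $\|S'\|\ge c|t|^{k-1}$ and $J=O(|t|^{nk-1})$. Then (6) gives $1\le C|t|^{n-1}$ for small $t\ne0$, which is false. So $J$ has no zeros and $S$ is open.

The rest of part (1) uses only that $S$ is open. If $S$ were not injective, two disjoint open sets would have images meeting in a nonempty open set. Since $S(E)$ has measure zero, some point would then have two preimages outside $E$, which is impossible. Hence $S$ is biholomorphic onto $\tilde\Omega=S(\mathbb B)$.

The set $\tilde\Omega\setminus\Omega=S(E)$ is negligible. So $\Omega$ and $\tilde\Omega$ have the same closure and the same kernel. In particular $K(z,z)$ is bounded near each point of $S(E)$. If $\Omega$ is pseudoconvex, (PZ) shows that $S(E)$ is pluripolar.

Finally, suppose $K(z,z)$ were bounded near some $q\in\partial\tilde\Omega$. Apply (PZ) to the pseudoconvex domain $\tilde\Omega$. The bounded map $S^{-1}$ then extends holomorphically to a ball about $q$. Its norm is at most $1$ and equals $1$ at $q$, contradicting the maximum principle.

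**Part (2).** Since $\int_{\mathbb B}|J|^2dV=\operatorname{vol}\Omega<\infty$, we have $|J|\le C\delta^{-(n+1)/2}$. By (6),
$$\|S'\|\le C\delta^{\theta-1},\qquad \theta=\frac{n-1-2a}{2n}\in(0,1).$$
The Hardy–Littlewood lemma gives Hölder continuity with exponent $\theta$.

**Part (3).** A homeomorphic extension of $F$ agrees with $S^{-1}$ on $\tilde\Omega$ by density. So the condition is necessary.

Conversely, assume the condition. If $n=1$, then $\tilde\Omega$ is simply connected and, by compactness, uniformly locally connected. It is therefore a Jordan domain [Ne, Chapter VI], and Carathéodory's theorem applies.

Let $n\ge2$. We use a weighted form of the capacity argument familiar from quasiconformal mappings [Vä, §17]. By part (2), $S:\overline{\mathbb B}\to\overline\Omega$ is continuous and onto, and it maps $\partial\mathbb B$ to $\partial\tilde\Omega$. It suffices to show that $\Gamma=S^{-1}(b)$ is a single point for each $b\in\partial\tilde\Omega$.

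Suppose $\zeta_1\ne\zeta_2$ lie in $\Gamma$. Choose a real linear functional $\ell$ of norm one with $\ell(\zeta_1)<\ell(\zeta_2)$, and let $I=(\ell(\zeta_1),\ell(\zeta_2))$. Fix $t\in I$ and $\varepsilon>0$. For $r$ close to $1$, the points $S(r\zeta_1)$ and $S(r\zeta_2)$ are joined by a path in $\tilde\Omega\cap B(b,\varepsilon)$. The preimage of this path meets $\{\ell=t\}$. Letting $\varepsilon\to0$ and using compactness, we obtain
$$I\subset\ell(\Gamma).\tag{7}$$

Take $R>e\cdot\operatorname{diam}\Omega$ and put
$$v(z)=\log\log\frac R{|z-b|},\qquad u=v\circ S.$$
Then $\int_{\tilde\Omega}|\nabla v|^{2n}dV<\infty$. The function $u$ is smooth on $\mathbb B$ and tends to $+\infty$ at every point of $\Gamma$. By (6),
$$|\nabla u|^{2n}\delta^{2a}\le C\,|(\nabla v)\circ S|^{2n}|J|^2.$$
So $\kappa=|\nabla u|^{2n}\delta^{2a}dV$ is a finite measure on $\mathbb B$.

The bounded monotone function $t\mapsto\kappa(\{\ell<t\})$ has a finite derivative at some $t\in I$. For this $t$,
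$$\kappa(\{|\ell-t|<r\})\le Cr\qquad(r>0).\tag{8}$$
By (7), choose $\zeta\in\Gamma$ with $\ell(\zeta)=t$.

Let $B_k$ be the ball with centre $(1-2^{-k})\zeta$ and radius $\frac34 2^{-k}$, and let $u_k$ be the mean of $u$ over $B_k$. On $B_k$ we have $\delta\ge2^{-k-2}$ and $|\ell-t|<2^{1-k}$. Also, $B_k\cap B_{k+1}$ contains a ball of radius $2^{-k-2}$. The Poincaré inequality in real dimension $2n$ and (8) give
$$|u_{k+1}-u_k|\le C\Big(\int_{B_k\cup B_{k+1}}|\nabla u|^{2n}dV\Big)^{1/(2n)}\le C\,2^{-k(1-2a)/(2n)}.$$
Since $a<1/2$, the sequence $u_k$ is bounded. But the balls $B_k$ shrink to $\zeta\in\Gamma$, so $u_k\to\infty$. This contradiction proves part (3).

**The hypotheses of Dong and Wong.** Assume (B) and (C), and let $p\in U$. By Theorem A, $K$ has no zeros. The functions $\partial_{z_j}K(z,t)/K(z,t)$ are antiholomorphic in $t$ and bounded on $\Omega\times U$. Cauchy's estimate at $t=p$ shows that $T'$ is bounded. Hence $|J|\ge c>0$ on $\mathbb B$. So $S$ is open and the conclusions of part (1) hold.

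By (1) and (B), $\log|\det T'|$ has bounded gradient on $\Omega$. By (C), it is therefore bounded near each point of $\partial\tilde\Omega$. It also extends continuously to $\tilde\Omega$, so it is bounded on $\Omega$. By Cramer's rule, $(T')^{-1}$ is bounded. Thus (Q) holds with $a=0$.

Since $\Omega$ is dense in $\tilde\Omega$, (C) also implies that $\tilde\Omega$ is locally connected at each boundary point. ∎

### Examples

In each example $\Omega=S(\mathbb B)$, $p=S(0)$ and $\lambda=1-w_1$. Note that $\delta\le2|\lambda|$ and $|w_2|^2<2|\lambda|$.

**(a) Theorem B is strictly more general than the theorem of [DW].** Let $S=(\lambda^{1+\varepsilon},w_2,\dots,w_n)$ with $0<\varepsilon<1/2$. This map is injective on $\overline{\mathbb B}$ and satisfies (6) with $a=\varepsilon$. But $T'$ is unbounded for every base point, so (B) fails.

**(b) For $n=2$, continuous extension of $S$ can fail for every $a>1/2$.** Let
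$$S=\big(\lambda^i,\ \lambda^\varepsilon(A+w_2\lambda^{-1/2})\big),\qquad 0<\varepsilon<\tfrac12.$$
This map is bounded. Equality of first components at two points forces $\lambda'=e^{2\pi k}\lambda$ with $k\in\mathbb Z$. For $A$ large, equality of second components then forces $k=0$ and $w_2'=w_2$. So $S$ is injective.

We have $\|S'\|\asymp|\lambda|^{-1}$ and $|J|\asymp|\lambda|^{\varepsilon-3/2}$. Thus (6) holds with $a=\frac12+\varepsilon$, yet $S$ has no limit at $(1,0)$.

**(c) Local connectedness alone is not enough for $n=2$.** The map $S=(w_1,w_2\lambda^{-1/2})$ has no limit at $(1,0)$. Writing $1-z_1=re^{i\vartheta}$, its image is
$$\{r>0,\ |\vartheta|<\pi/2,\ r+|z_2|^2<2\cos\vartheta\}.$$
This set is convex in $(r,\vartheta,z_2)$. So the image is locally connected at its boundary points with $z_1=1$. At the other boundary points it is smooth.

## 5. Proof of Theorem C

We continue $\Omega$ maximally inside projective Hilbert space, in the spirit of Calabi [Ca], Hulin [Hu] and Mok [Mo]. A moment argument then locates $\Omega$ inside this continuation.

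**Construction of $\hat\Omega$.** Let $H=A^2(\Omega)$, and give $P=\mathbb P(H^*)$ the Fubini–Study metric. The map $\iota:z\mapsto[\mathrm{ev}_z]$ is an injective holomorphic isometric immersion of $\Omega$ into $P$.

Consider the space of all germs of $n$-dimensional complex submanifolds of $P$. Each local submanifold $V$ provides a chart, by sending $x\in V$ to the germ of $V$ at $x$.

This space is Hausdorff. Germs at different points are clearly separated. For two germs at the same point, work in an affine chart and choose a continuous linear map to $\mathbb C^n$ that is injective on both tangent spaces. Both germs are then represented by graphs over one ball. By the identity theorem, these graphs either coincide or have no germ in common.

Through $\iota$, the domain $\Omega$ is an open subset of this space. Let $X$ be the connected component containing it. The Fubini–Study form makes $X$ a connected Kähler manifold, which is therefore second countable.

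Each $g\in H$ defines a holomorphic section $\tilde g$ of the pull-back of $\mathcal O_P(1)$ to $X$. It satisfies $|\tilde g|\le\|g\|$ pointwise, and $\tilde g/\tilde1=g$ on $\Omega$. The meromorphic function $\pi_j=\tilde z_j/\tilde1$ satisfies $\pi_j^k\,\tilde1=\widetilde{z_j^k}$, so it is holomorphic by Lemma 2. Moreover,
$$|\pi_j|^k\,|\tilde1|\le\|z_j^k\|\quad\text{for all }k,$$
so $|\pi_j|\le\sup_\Omega|z_j|$. Thus the inclusion $\Omega\subset\mathbb C^n$ extends to a bounded holomorphic map $\pi:X\to\mathbb C^n$.

Define
$$\hat\Omega=\{x\in X:\ V\setminus\Omega\text{ has measure zero for some neighbourhood }V\text{ of }x\}.$$
This open set contains $\Omega$ as a subset of full measure. In particular $\Omega$ is dense in it, so it is connected.

For $g\in H$, the form $(\tilde g/\tilde1)\,d\pi_1\wedge\dots\wedge d\pi_n$ is meromorphic and square-integrable on $\hat\Omega$, hence holomorphic. It extends $g\,dz_1\wedge\dots\wedge dz_n$. So $\hat\Omega\setminus\Omega$ is negligible. If $\omega_\Omega$ is complete, then $\Omega$ is open and closed in $X$, so $\Omega=\hat\Omega=X$.

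**Part (1).** Let $f$ be a germ of holomorphic isometry from $\Omega_1$ to $\Omega_2$. Lemma 1 gives a unitary map $W:A^2(\Omega_2)\to A^2(\Omega_1)$ with $Wg=h\cdot(g\circ f)$ near the base point, where $h=W1$. Its transpose sends $\mathrm{ev}_z$ to $h(z)\,\mathrm{ev}_{f(z)}$ there. Acting on germs of submanifolds, the transpose induces an isometric biholomorphism $\gamma:X_1\to X_2$ extending $f$.

We claim that $\gamma(\Omega_1)$ and $\Omega_2$ differ by a null set. Let $F:\Omega_1\to\mathbb C^n$ be the composition of $\gamma$ with the bounded map $\pi$ of $X_2$. It extends $f$. By the identity theorem, $W(w^\alpha g)=F^\alpha Wg$ for all $g\in A^2(\Omega_2)$. Since $W$ is unitary,
$$\int_{\Omega_1}F^\alpha\bar F^{\alpha'}\,(Wg)\,\bar h\,dV=\int_{\Omega_2}w^\alpha\bar w^{\alpha'}g\,dV.$$
By the Stone–Weierstrass theorem,
$$F_*\big((Wg)\,\bar h\,dV\big)=g\,dV|_{\Omega_2}.\tag{9}$$

The case $g=1$ of (9) shows that the open set $\Omega'=F^{-1}(\Omega_2)$ has full measure in $\Omega_1$. It also shows that $g\mapsto h\cdot(g\circ F)$ is an isometry from $L^2(\Omega_2)$ to $L^2(\Omega')$.

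For general $g\in A^2(\Omega_2)$, integrate bounded truncations of $\bar g$ against (9) and pass to the limit. This gives $\langle Wg,\,h\cdot(g\circ F)\rangle=\|g\|^2$. Both vectors have norm $\|g\|$, so
$$Wg=h\cdot(g\circ F)\quad\text{on all of }\Omega'.$$

Since $W$ is onto, $h$ has no zero in $\Omega'$. Hence the transpose of $W$ carries $\iota_1(z)$ to $\iota_2(F(z))$ for every $z$ in the open set $\Omega'$. It follows that $F$ is an immersion there and that $\gamma=F$ on $\Omega'$. So $\gamma(\Omega_1)\setminus\Omega_2$ is null.

The same argument for $f^{-1}$ shows that $\Omega_2\setminus\gamma(\Omega_1)$ is null. This proves the claim. By the definition of $\hat\Omega_1$ and $\hat\Omega_2$, we get $\gamma(\hat\Omega_1)=\hat\Omega_2$.

**Part (2).** Suppose $\omega_\Omega$ is locally homogeneous. Let $G$ be the group of holomorphic isometries of $X$ that preserve $\hat\Omega$. By the proof of part (1), some orbit $O\subset\hat\Omega$ of $G$ contains a metric ball of $X$, say of radius $\varepsilon$. Then $O$ contains the $\varepsilon$-ball about each of its points, so it is open and closed. Hence $O=\hat\Omega=X$, and $X$ is a homogeneous Kähler manifold.

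By the theorem of Dorfmeister and Nakajima [DN], every homogeneous Kähler manifold is a holomorphic fibre bundle over a bounded homogeneous domain. The fibre is the product of a flat homogeneous Kähler manifold and a compact simply connected homogeneous Kähler manifold.

Bounded holomorphic functions are constant on such a fibre, because the flat factor is covered by some $\mathbb C^k$. But $\pi$ is bounded on $X$ and injective on the open set $\Omega$. So the fibre is a point, and $\hat\Omega$ is biholomorphic to a bounded homogeneous domain.

A locally symmetric Kähler metric is locally homogeneous, and its local geodesic symmetries are holomorphic isometries. By part (1) they extend to involutions of $\hat\Omega$, so this homogeneous domain is symmetric.

Both converses hold because removing a negligible set does not change the Bergman metric. ∎
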